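\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bv}{\mathbf v}\newcommand{\bk}{\mathbf k}\newcommand{\bz}{\mathbf z}
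\newcommand{\bG}{\mathbf G}\newcommand{\bF}{\mathbf F}\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\fS}{\mathfrak S}\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}
\newcommand{\su}{\mathsf u}\newcommand{\sr}{\mathsf r}\newcommand{\sfq}{\mathsf q}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\res}{\mathrm{res}}\newcommand{\loc}{\mathrm{loc}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bigS}{{}^{\mathrm{big}}\cS}\newcommand{\extS}{{}^{\mathrm{ext}}\cS}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Quantized zastavas with symmetrizers]{Quantized zastavas with symmetrizers, shuffle algebras, and integral PBW bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

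\begin{abstract}
Muthiah and Weekes constructed the limit quantized zastava $\cA$ of a quiver. They left open the case of quivers with symmetrizers, where fundamental monopole operators fail to generate. We construct $\cA$ over $\ZZ$ for every quiver with symmetrizers, for both of the definitions proposed by Nakajima and Weekes. We identify its positive part with a shuffle algebra, and we find generators for $\cA$ and for the ideals defining the quantized zastavas. We then prove that $\cA/\hbar\cA$ is a polynomial ring over $\ZZ$. For an ordinary quiver, this lifts Hua's formula for the Hilbert series to a PBW basis over every base ring, with generators counted by Kac polynomials. Finally, we determine exactly when $\cA$ is spherically generated after localization. This always holds for the second Nakajima--Weekes definition. For the first, it holds if and only if along each edge one symmetrizer divides the other.
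\end{abstract}

\maketitle

\section{Introduction}

The Coulomb branch construction of Braverman, Finkelberg and Nakajima \cite{BFN1,BFN2} attaches a \emph{quantized zastava} $\cA(\bv)$ to a quiver and a dimension vector $\bv$. Muthiah and Weekes \cite{MW} showed that these algebras form an inverse system, whose limit $\cA$ generalizes the Borel Yangian. They expressed the Hilbert series of $\cA$ through Kac polynomials. Over $\QQ$, they also identified its positive part with a shuffle algebra and proved spherical generation after localization. Their arguments rest on the fact that $\cA(\bv)$ is generated by \emph{fundamental monopole operators} (FMOs).

Nakajima and Weekes \cite{NW} extended the Coulomb branch construction to symmetrizable Cartan matrices. There the FMOs no longer generate, and for this reason the extension of the above results is left open in \cite[\S1.3]{MW}. We carry out this extension, and we strengthen the results for ordinary quivers as well.
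\begin{enumerate}
\item We construct the limit quantized zastava of any quiver with symmetrizers, and we find the elements which replace the FMOs.
\item We prove a PBW theorem for $\cA$ over $\ZZ$.
\item We identify the positive part of $\cA$ with a shuffle algebra, again over $\ZZ$.
\item We give a necessary and sufficient condition for spherical generation. It can fail in symmetrizable type.
\end{enumerate}

\subsection{Quivers with symmetrizers}\label{ssec:data}
Let $Q=(I,E)$ be a finite quiver, with loops and multiple edges allowed, and fix positive integers $(d_i)_{i\in I}$. Let $D$ be their least common multiple. For each edge $e:i\to j$, put $d_e=\gcd(d_i,d_j)$ and fix a nonempty set $\Gamma_e\subset d_e\ZZ$ which is bounded below and satisfies
\[
\Gamma_e+d_i\subseteq\Gamma_e,\qquad \Gamma_e+d_j\subseteq\Gamma_e .
\]
We call this data a \emph{quiver with symmetrizers}. It defines algebras $\cA(\bv)$ over $R=\ZZ[\hbar,\theta_e:e\in E]$, see \S\ref{ssec:zastava}. The main examples are
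\[
\text{(I)}\quad \Gamma_e=d_i\NN+d_j\NN,\qquad\qquad \text{(II)}\quad \Gamma_e=d_e\NN .
\]
Given a Cartan matrix with $d_ic_{ij}=d_jc_{ji}$, join $i\ne j$ by $\gcd(|c_{ij}|,|c_{ji}|)$ edges. Then (I) gives the main definition of \cite[\S2]{NW}, and (II) gives the second definition \cite[Appendix C]{NW}. When all $d_i=1$ we say that the quiver is \emph{ordinary}, and both give the algebras of \cite{MW}.

\subsection{Main results}
Fix an arbitrary quiver with symmetrizers.

\subsubsection{Limit quantized zastava} (See \S\ref{sec:limit}.)
Elements of $\cA(\bv)$ are difference operators $\sum_A c_A(w)\su^A$, where $A=(A_{i,r})$ is a tuple of non-negative integers. The \emph{width} of $A$ is $\max d_iA_{i,r}$. The width of an operator is the largest width of an $A$ with $c_A\neq0$.

\begin{Theorem}\label{thm:A}
The algebras $\cA(\bv)$ are $\ZZ^I\times\ZZ$-graded, and there are compatible graded surjections $\Phi_{\bv,\bv'}:\cA(\bv)\to\cA(\bv')$ for $\bv\ge\bv'$. For ordinary quivers they are the maps of \cite{MW}. Let $\cA$ be the limit in the category of graded rings. Call an element of $\cA$ \emph{fundamental} if its image in every $\cA(\bv)$ has width at most $D$.
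\begin{enumerate}[(a)]
\item The algebra $\cA$ is generated by fundamental elements.
\item The kernel of $\cA\to\cA(\bv)$ is generated, as a right ideal, by fundamental elements.
\item If $Q$ is connected, then $D$ cannot be replaced by a smaller number in \textup{(a)}.
\end{enumerate}
\end{Theorem}

For an ordinary quiver $D=1$, and the fundamental elements are the sums of FMOs. In general there is a decomposition $\cA=\Lambda\otimes_R\cA^+$, where $\Lambda$ is a ring of symmetric functions and $\cA^+$ is a subalgebra, called the \emph{positive part}.

\subsubsection{Limit monopole formula and PBW bases} (See \S\ref{sec:pbw}.)
For an edge $e:i\to j$, let $h_e(k,l)$ be the number of $n\in d_e\ZZ\setminus\Gamma_e$ such that $n+d_ik$ and $n+d_jl$ both lie in $\Gamma_e$. In case (II) it equals $\min(d_ik,d_jl)/d_e$. For an $I$-tuple of partitions $\la$, put
\[
\chi(\la)=\sum_{i}\sum_{r,s}\min(\la_{i,r},\la_{i,s})-\sum_{e:i\to j}\sum_{r,s}h_e(\la_{i,r},\la_{j,s}).
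\]
Let $m_{i,k}$ be the multiplicity of $k$ in $\la_i$, and let $(q)_m=(1-q)\cdots(1-q^m)$. Define integers $b_{\bk,n}$ by the following identity in $\ZZ(\!(q)\!)[\![\bz]\!]$:
\begin{equation}\label{eq:hua}
\sum_\la\frac{q^{\chi(\la)}\,\bz^{|\la|}}{\prod_{i}\prod_{k\ge1}(q)_{m_{i,k}}}
=\prod_{\bk\in\NN^I\setminus0}\ \prod_{n\in\ZZ}(1-q^n\bz^\bk)^{-b_{\bk,n}} .
\end{equation}

\begin{Theorem}\label{thm:B}
The $R$-module $\cA^+$ is free, with graded rank \eqref{eq:hua}. All $b_{\bk,n}$ are non-negative. There is a family of homogeneous elements of $\cA^+$, with $b_{\bk,n}$ members in degree $(\bk,n)$, whose ordered monomials form an $R$-basis of $\cA^+$ for any total order on the family. The rings $\cA^+/\hbar\cA^+$ and $\cA/\hbar\cA$ are polynomial rings over $\ZZ[\theta_e:e\in E]$.
\end{Theorem}

For an ordinary quiver, Hua's identity (\cite[Theorem 4.9]{Hua}, in the form of \cite[\S4.2]{MW}) says that
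\[
\sum_n b_{\bk,n}q^n=\frac{q}{1-q}\,\mathsf A_\bk(q^{-1}),
\]
where $\mathsf A_\bk$ is the Kac polynomial. So the product formula for the Hilbert series in \cite{MW} is the character of a PBW basis defined over $\ZZ$. In particular, the limit zastava is an affine space in every characteristic.

\subsubsection{Shuffle algebras} (See \S\ref{sec:shuffle}.)
In \S\ref{ssec:wheel} we define an $R$-algebra $\cS$ of symmetric rational functions by explicit wheel conditions. In \S\ref{ssec:ext} we extend it to an algebra $\extS=\Lambda\otimes_R\cS$.

\begin{Theorem}\label{thm:C}
There are explicit surjections $\Phi_\bv:\extS\to\cA(\bv)$, compatible with the maps $\Phi_{\bv,\bv'}$. They induce isomorphisms of graded $R$-algebras $\extS\cong\cA$ and $\cS\cong\cA^+$.
\end{Theorem}

This theorem is the starting point for the others. Instead of matching generators, we obtain elements of $\cS$ and of all the $\cA(\bv)$ at once from the homology of a variety of torsion modules.

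\subsubsection{Spherical generation} (See \S\ref{sec:spherical}.)
An $\NN^I$-graded algebra is \emph{spherically generated} if it is generated in degree $0$ and the degrees $\alpha_i$, the standard basis vectors. We call $\Gamma_e$ a \emph{half-line} if $\Gamma_e+d_e\subseteq\Gamma_e$.

\begin{Theorem}\label{thm:D}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every $\Gamma_e$ is a half-line.
\item The algebra $\cA^+\otimes_R\Frac R$ is spherically generated.
\item The algebra $\cA(\bv)\otimes_R\Frac R$ is spherically generated for every $\bv$.
\end{enumerate}
When they hold, it suffices to invert the linear forms of Definition \ref{def:walks}.
\end{Theorem}

Condition (i) always holds in case (II). In case (I) it says that $d_i\mid d_j$ or $d_j\mid d_i$ for each edge. It fails, for example, when $(c_{12},c_{21})=(-3,-2)$.

\subsection{Possible extensions}
We do not treat the $K$-theoretic zastavas, which are also proposed in \cite[\S1.3]{MW}. We also do not claim that the localization in Theorem \ref{thm:D} is the smallest possible.

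\subsection{Relation to other work}
For ordinary quivers, the inverse system and parts (a), (b) of Theorem \ref{thm:A} are due to \cite{MW}. So are the Hilbert series and, over $\QQ$, Theorems \ref{thm:C} and \ref{thm:D}. Still for ordinary quivers, Jindal and Negu\c t \cite{JN1,JN2} found the integral wheel conditions and identified the resulting shuffle algebra with a loop-nilpotent Hall algebra. In \cite{JN2} they also prove supercommutativity at $\hbar=0$ and localized spherical generation. They obtain a PBW decomposition over $\QQ$ from the integrality theorem of Davison and Meinhardt \cite{DM}. To our knowledge, Theorem \ref{thm:B} is new over $\ZZ$ and in positive characteristic even for ordinary quivers.

Several ingredients have precedents. The map from a shuffle algebra to difference operators is that of Finkelberg, Frassek and Tsymbaliuk \cite{FT,FrT}. Filtrations by specialization are standard, see \cite{FHHSY}. For ordinary quivers, Botta and Tamagni \cite{BT} construct a geometric map from the Hall algebra to the Coulomb branch, and the pullback in \S\ref{ssec:regularity} is of the same nature. In case (I), the varieties used there are defined by the commutation relation of Geiss, Leclerc and Schr\"oer \cite{GLS}. The expansion in \S\ref{ssec:coproduct} is a vertex coproduct of the kind introduced by Joyce, see \cite{JKL}. Dotsenko and Mozgovoy \cite{DoM} used such a structure to prove freeness over $\QQ$ for symmetric quivers without potential. Finally, \S\ref{sec:spherical} builds on the abelianization of \cite{We} and the closed path argument of \cite[\S6]{MW}.

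\section{Preliminaries}

Varieties are over $\CC$, and homology has integer coefficients. The algebras $\cA(\bv)$, $\cA$ and $\cS$ will be free over $R$, so other coefficient rings are obtained by base change. Our $\theta_e$ corresponds to $\theta_e+\frac12\hbar$ in \cite{MW}.

\subsection{Combinatorial preliminaries}
Let $\bv=(v_i)\in\NN^I$. A \emph{particle} of colour $i$ is a pair $p=(i,r)$ with $1\le r\le v_i$. We put $d_p=d_i$, and we write $p\sim p'$ if two particles have the same colour. The group $\fS_\bv=\prod_i\fS_{v_i}$ permutes the particles. A \emph{multicomposition} is a tuple $A=(A_p)$ of non-negative integers. Its size is $|A|=(\sum_rA_{i,r})_i\in\NN^I$, and $\eps_p$ denotes the multicomposition with a single entry $1$ at $p$. A multipartition $\la$ with lengths $\ell(\la)\le\bv$ is regarded as a multicomposition.

Fix an order on $I$, and let $\le$ be the resulting lexicographic order on multicompositions of a given size. It is compatible with addition. Each multipartition is the largest element of its $\fS_\bv$-orbit. On multipartitions, $\le$ refines the dominance order $\trianglelefteq$.

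Put $\tL(\bv)=R[w_p]$ and $\Lambda(\bv)=\tL(\bv)^{\fS_\bv}$. Let $\Lambda^\la(\bv)$ be the ring of invariants of the stabilizer of $\la$ if $\ell(\la)\le\bv$, and zero otherwise. The ring $\Lambda^\la_\res=\Lambda^\la(\ell(\la))$ involves only the $w_p$ with $\la_p>0$.

For $e:i\to j$, the set $\Gamma_e$ contains all large multiples of $d_e$. We will use the finite sets
\[
\Gamma_e^+=\Gamma_e\setminus(\Gamma_e+d_j),\qquad \Gamma_e^-=(\Gamma_e-d_i)\setminus\Gamma_e .
\]
A \emph{link} is a triple $\eta=(e,p,p')$, where $e:i\to j$ is an edge and $p,p'$ are particles of colours $i,j$. For a link, and for $n\in d_e\ZZ$, put
\[
\Gamma_\eta(A)=\Gamma_e+d_jA_{p'}-d_iA_p,\qquad \omega_{\eta,n}=w_{p'}-w_p+\theta_e+n\hbar .
\]

\subsection{Difference operators}
Consider difference operators $\sum_Ac_A\su^A$ with $c_A\in\Frac\tL(\bv)$, where $\su^A\su^B=\su^{A+B}$ and $\su^Aw_p=(w_p+d_pA_p\hbar)\su^A$. Define
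\[
\sr_A=\Big(\prod_\eta\ \prod_{n\in\Gamma_\eta(A)\setminus\Gamma_e}\omega_{\eta,n}\Big)\su^A .
\]

\begin{Lemma}\label{lem:path}
Let $A^1,\dots,A^m$ be multicompositions. Let $c_{\eta,n}$ be the number of times that the membership of $n$ changes along the sequence $\Gamma_\eta(0),\Gamma_\eta(A^1),\dots,\Gamma_\eta(A^1+\dots+A^m)$. Then
\[
\sr_{A^1}\cdots\sr_{A^m}=\prod_{\eta,n}\omega_{\eta,n}^{\lfloor c_{\eta,n}/2\rfloor}\cdot\sr_{A^1+\dots+A^m}.
\]
\end{Lemma}

\begin{proof}
Move all shift operators to the right. The left side then has one factor $\omega_{\eta,n}$ for each time that $n$ enters the set. The element $\sr_{A^1+\dots+A^m}$ has one such factor if $n$ starts outside and ends inside, and none otherwise.
\end{proof}

We write $\sr_A\sr_B=a_{A,B}\sr_{A+B}$. Let $\tL(\bv)_\loc$ be obtained by inverting all $w_p-w_{p'}+nd_p\hbar$ with $p\sim p'$, $p\ne p'$ and $n\in\ZZ$. By the lemma, the following is a ring:
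\[
\cD(\bv)=\bigoplus_A\tL(\bv)_\loc\,\sr_A .
\]

\subsection{Quantized zastava}\label{ssec:zastava}
Let $\cO_i=\CC[\![z^{d_i}]\!]$ and $V_i=\CC^{v_i}$, and put $L_i^0=V_i\otimes\cO_i$. For $e:i\to j$, the space $B_e=\prod_{n\in\Gamma_e}\CC z^n$ is a module over both $\cO_i$ and $\cO_j$. It is free over $\cO_j$, with basis $z^n$ for $n\in\Gamma_e^+$. Put $\bG=\prod_i\GL(V_i)$ and $\bG_\cO=\prod_i\GL(L^0_i)$. The group $\CC^\times$ scales $z$ with weight $\hbar$, and $\bF=(\CC^\times)^E$ scales $B_e$ with weight $\theta_e$. Let $\bT$ be the diagonal maximal torus of $\bG\times\CC^\times\times\bF$. The weights of $\bigoplus V_i$ are the $w_p$.

Let $\Gr^+$ be the space of tuples $L$ of $\cO_i$-submodules $L_i\subseteq L_i^0$ of finite codimension. Its $\bT$-fixed points are the lattices $L^A$, obtained by multiplying the $p$-th basis vector by $z^{d_pA_p}$. Consider the bundles $\cT'\subseteq\cT$ on $\Gr^+$ with fibres
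\[
\cT_L=\bigoplus_{e:i\to j}\Hom_{\cO_i}(L_i,B_e\otimes_{\cO_j}L_j),\qquad
\cT'_L=\bigoplus_{e:i\to j}\Hom_{\cO_i}(L^0_i,B_e\otimes_{\cO_j}L_j).
\]
These are lattices in $\bigoplus_e\Hom(V_i,V_j)(\!(z^{d_e})\!)$. The positive space of triples $\cR^+$ has fibres $\cT_L\cap\cT_{L^0}$. In case (I) we have $B_e=\cO_i\otimes_{\cO_i\cap\cO_j}\cO_j$. This is isomorphic to $\Hom_{\cO_i\cap\cO_j}(\cO_i,\cO_j)$ up to a shift of $\theta_e$, so $\cR^+$ is the positive part of the space in \cite[\S2(ii)]{NW}.

The quotient $Y=\cR^+/\cT'$ has finite-dimensional components $Y_\bk$, indexed by the codimension $\bk$ of $L$. Its fibre over $L$ is
\begin{equation}\label{eq:fibre}
\bigoplus_{e:i\to j}\Hom_{\cO_i}(M_i,B_e\otimes_{\cO_j}M_j),\qquad M_i=L_i^0/L_i .
\end{equation}
Over $L^A$, this fibre has Euler class
\[
\xi_A=\prod_{\eta}\ \prod_{n\in(\Gamma_e\cap\Gamma_\eta(A))\setminus(\Gamma_e+d_jA_{p'})}\omega_{\eta,n}.
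\]
The \emph{quantized zastava} is the Borel--Moore homology
\[
\cA(\bv)=H_\bullet^{(\bG_\cO\rtimes\CC^\times)\times\bF}(\cR^+)=\bigoplus_\bk H_\bullet^{\bG\times\CC^\times\times\bF}(Y_\bk).
\]
The fixed points of $\bT$ on $Y$ are the points $L^A$ of the zero section. By localization, each class is a sum $\sum c_A[L^A]$ with rational coefficients. The \emph{GKLO map} is given by
\begin{equation}\label{eq:gklo}
[L^A]\longmapsto \eu(\cT_{L^A}/\cT'_{L^A})\,\su^A=\xi_A\sr_A .
\end{equation}
Its image consists of $\fS_\bv$-invariant operators.

Let $\cA(\bv)^{\le\la}\subseteq\cA(\bv)_{|\la|}$ be the set of classes whose image involves only $\sr_A$ with $A\le\la$. Put
\[
\tau_\la=\prod_{p\sim p'}\ \prod_{0\le n<\la_p-\la_{p'}}(w_p-w_{p'}+nd_p\hbar).
\]
The \emph{symbol} $\sigma_\la(a)$ of $a\in\cA(\bv)^{\le\la}$ is $\tau_\la$ times the coefficient of $\sr_\la$. It is zero if $\ell(\la)\not\le\bv$.

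\begin{Proposition}\label{prop:symbol}
The GKLO map is injective, and $\sigma_\la$ identifies $\cA(\bv)^{\le\la}/\cA(\bv)^{<\la}$ with $\Lambda^\la(\bv)$.
\end{Proposition}

\begin{proof}
This is the argument of \cite[\S6(i)]{BFN1}. The $\bG_\cO$-orbit of $L^\la$ is an affine bundle over a partial flag variety, with tangent Euler class $\tau_\la$ at $L^\la$. Its closure is the union of the orbits for $\mu\trianglelefteq\la$. Over this orbit, $Y$ is a vector bundle $Y^\la$. So the homology of $Y^\la$ is $\Lambda^\la(\bv)[Y^\la]$. It lies in even degrees, and the long exact sequences of the stratification are therefore short exact. A class supported on $\bigcup_{\mu\le\la}Y^\mu$ which restricts to $f[Y^\la]$ has $c_A=0$ for $A>\la$ and $c_\la=f/(\tau_\la\xi_\la)$. Both claims follow.
\end{proof}

We identify $\cA(\bv)$ with its image. In cases (I) and (II), the GKLO map takes convolution to the product of difference operators (\cite[\S5]{BFN1}, \cite{NW}). For general $\Gamma_e$, Theorem \ref{thm:surjective} will show directly that the image is a ring, and we take this as the definition of the product.

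Since $\tau_\mu\,\su^\mu\tau_\kappa=\tau_{\mu+\kappa}\su^\mu$, symbols multiply according to
\begin{equation}\label{eq:symbolproduct}
\sigma_{\mu+\kappa}(ab)=a_{\mu,\kappa}\cdot\sigma_\mu(a)\cdot\sigma_\kappa(b)\big|_{w_p\mapsto w_p+d_p\mu_p\hbar}.
\end{equation}
The smallest multipartition of size $\bk$ is $(1^\bk)$. The elements of $\cA(\bv)^{\le(1^\bk)}$ are the FMOs.

\section{Shuffle algebras}\label{sec:shuffle}

\subsection{The big shuffle algebra}
For $\bk\in\NN^I$, take variables $x_{i,a}$ with $1\le a\le k_i$, and put
\[
\Omega_\bk=\prod_{e:i\to j}\ \prod_{a,b}\ \prod_{n\in\Gamma_e^+}(x_{j,b}-x_{i,a}+\theta_e+n\hbar),\qquad
\bigS_\bk=\Omega_\bk^{-1}R[x]^{\fS_\bk}.
\]
For variables $x,y$ of colours $i,j$, put
\[
\zeta(x,y)=\Big(\frac{x-y-d_i\hbar}{x-y}\Big)^{\delta_{ij}}
\prod_{e:i\to j}\ \prod_{n\in\Gamma_e^+}\frac{y-x+\theta_e+(n-d_i)\hbar}{y-x+\theta_e+n\hbar}.
\]
For two sets of variables, $\zeta$ denotes the product over all pairs. The shuffle product of $F\in\bigS_{\bk'}$ and $G\in\bigS_{\bk''}$ is
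\[
(F*G)(x)=\sum_{x=x'\sqcup x''}F(x')G(x'')\zeta(x',x''),
\]
summed over decompositions into sets of sizes $\bk'$ and $\bk''$. The denominators coming from edges divide $\Omega_{\bk'+\bk''}$, and the simple poles along $x_{i,a}=x_{i,b}$ cancel by symmetry. Thus $\bigS=\bigoplus_\bk\bigS_\bk$ is an associative $R$-algebra. We give a homogeneous rational function $F\in\bigS_\bk$ of degree $n$ in $x,\hbar,\theta_e$ the bidegree $(\bk,n)$. This is an algebra grading because $\zeta$ has degree zero.

\subsection{The homomorphism to difference operators}
For $|A|=\bk$, let $F|_A$ be the specialization of the variables of $F$, colour by colour, to the strings
\[
w_p,\ w_p+d_p\hbar,\ \dots,\ w_p+(A_p-1)d_p\hbar .
\]
It is defined because each factor of $\Omega_\bk$ involves some $\theta_e$.

Write $[\omega]$ for the character of weight $\omega$, and extend Euler classes multiplicatively to virtual characters. Put $\sfq_i=[d_i\hbar]$ and
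\[
V_i^A=\sum_r[w_{i,r}+d_iA_{i,r}\hbar],\qquad M_i^A=\frac{V_i^0-V_i^A}{1-\sfq_i},\qquad
\beta_e=\sum_{n\in\Gamma_e^-}[\theta_e+n\hbar].
\]
Thus $M^A$ is the character of $L^0/L^A$. Define
\begin{equation}\label{eq:fft}
\Theta(V,M)=\sum_{e:i\to j}\beta_eM_i^*V_j-\sum_iV_i^*M_i,\qquad
\Phi_\bv(F)=\sum_{|A|=\bk}F|_A\,\eu\Theta(V^A,M^A)\,\su^A .
\end{equation}
This adapts the homomorphism of \cite{FT,FrT} to our setting.

\begin{Proposition}\label{prop:fft}
The map $\Phi_\bv$ is an algebra homomorphism on $\bigS$.
\end{Proposition}

\begin{proof}
Conjugation by $\su^A$ takes $(V^B,M^B)$ to $(V^C,M^C-M^A)$, where $C=A+B$. Since $\Theta$ is bi-additive,
\[
\Theta(V^A,M^A)+\Theta(V^C,M^C-M^A)=\Theta(V^C,M^C)+\Theta\big((1-\sfq)(M^C-M^A),M^A\big).
\]
We have $\beta_e(1-\sfq_j)=(\sfq_i^{-1}-1)\sum_{n\in\Gamma_e^+}[\theta_e+n\hbar]$. So the Euler class of the last term is $\zeta(x',x'')$, where $x'$ and $x''$ are the weights of $M^A$ and $M^C-M^A$. The coefficient of $\su^C$ in $\Phi_\bv(F)\Phi_\bv(G)$ is therefore
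\[
\eu\Theta(V^C,M^C)\sum_{A+B=C}F(x')G(x'')\zeta(x',x'').
\]
This sum is $(F*G)|_C$. Indeed, the factors $x-y-d_i\hbar$ kill every term of $(F*G)|_C$ in which $x'$ is not a union of initial segments of the strings.
\end{proof}

\subsection{Wheel conditions}\label{ssec:wheel}
Put $\gamma_A=\prod_pA_p!\,(-d_p\hbar)^{A_p}$.

\begin{Definition}
The \emph{shuffle algebra} $\cS=\bigoplus\cS_\bk$ consists of those $F\in\bigS_\bk$ for which
\[
\xi_A\,F|_A\ \in\ \gamma_A\,R[w]\qquad\text{for all multicompositions $A$ of size $\bk$.}
\]
\end{Definition}

The condition depends only on the multipartition underlying $A$. Each $\cS_\bk$ is a module over $R[x]^{\fS_\bk}$. For an ordinary quiver, $F\mapsto(-\hbar)^{-\sum k_i}\Omega_\bk F$ identifies $\cS\otimes\QQ$ with the shuffle algebra of \cite[\S5.4]{MW}.

The positive part of $\Theta(V^A,M^A)$ is the character of $\cT_{L^A}/\cT'_{L^A}$. The negative part has Euler class $\gamma_A\delta_A$, where
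\[
\delta_A=\prod_{p\sim p',\ p\ne p'}\ \prod_{0\le n<A_{p'}}\big(w_{p'}-w_p+(n-A_p)d_p\hbar\big).
\]
So \eqref{eq:fft} can be rewritten as
\begin{equation}\label{eq:fft2}
\Phi_\bv(F)=\sum_{|A|=\bk}\frac{\xi_A\,F|_A}{\gamma_A\delta_A}\,\sr_A .
\end{equation}
No prime factor of $\gamma_A\cdot\Omega_\bk|_A$ is inverted in $\tL(\bv)_\loc$. Hence $F\in\cS$ if and only if $\Phi_\bv(F)\in\cD(\bv)$ for all $\bv$. By Proposition \ref{prop:fft}, $\cS$ is a graded subalgebra of $\bigS$.

\subsection{Filtrations and symbols}
Let $\cS^{\le\la}$ be the set of $F\in\cS_{|\la|}$ with $F|_\mu=0$ for all multipartitions $\mu>\la$. Put
\[
\nu_\la=\prod_{p\sim p'}\ \prod_{0\le n<\min(\la_p,\la_{p'})}\big(w_{p'}-w_p+(n-\la_p)d_p\hbar\big),\qquad
\sigma_\la(F)=\frac{\xi_\la\,F|_\la}{\nu_\la}.
\]
The factors of $\nu_\la$ with $p=p'$ multiply to $\gamma_\la$. Comparing factors gives $\gamma_\la\delta_\la=\nu_\la\tau_\la$. So by \eqref{eq:fft2}, for $\bv\ge\ell(\la)$ the coefficient of $\sr_\la$ in $\Phi_\bv(F)$ is $\sigma_\la(F)/\tau_\la$. The two notions of symbol therefore agree.

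\begin{Lemma}\label{lem:upper}
If $F\in\cS^{\le\la}$, then $\sigma_\la(F)\in\Lambda^\la_\res$.
\end{Lemma}

\begin{proof}
Invariance is clear, so we must prove divisibility. Let $g=\Omega_{|\la|}F$. Take distinct particles $p\sim p'$ with $k=\la_p\ge l=\la_{p'}\ge1$. Specialize $g$ as in $g|_\la$, but leave free the variables $y_1,\dots,y_l$ of the string $p'$. Setting $y_a=w_p+kd_p\hbar$ or $y_a=w_p-d_p\hbar$ replaces the parts $k,l$ by $k+1,1,\dots,1$. This gives a multipartition greater than $\la$, so the result vanishes. Hence $g|_\la$ is divisible by
\[
\prod_{0\le n<l}\big(w_{p'}-w_p+(n-k)d_p\hbar\big)\big(w_{p'}-w_p+(n+1)d_p\hbar\big).
\]
Up to sign, these are the factors of $\nu_\la$ indexed by $(p,p')$ and $(p',p)$. As $\{p,p'\}$ varies they are distinct primes, and none divides $\gamma_\la\cdot\Omega_{|\la|}|_\la$. So their product divides the polynomial $\xi_\la F|_\la/\gamma_\la$.
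\end{proof}

\subsection{Regularity}\label{ssec:regularity}
The next theorem takes the place of generation by FMOs.

\begin{Theorem}\label{thm:lift}
Let $f\in\Lambda^\la_\res$. There exists $F\in\cS^{\le\la}$ such that:
\begin{enumerate}[(a)]
\item $\sigma_\la(F)=f$, and $F|_\mu=0$ unless $\mu\trianglelefteq\la$;
\item $\Phi_\bv(F)\in\cA(\bv)$ for every $\bv$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: a variety of torsion modules.} Let $\bk=|\la|$, $M_i=\CC^{k_i}$ and $\bH=\prod_i\GL(M_i)\times\CC^\times\times\bF$. Then $H^\bullet_\bH(\mathrm{pt})=R[x]^{\fS_\bk}$. Consider the representations
\[
\fg=\bigoplus_i\Hom(z^{d_i}M_i,M_i),\qquad
U=\bigoplus_{e:i\to j}\ \bigoplus_{n\in\Gamma_e^+}\Hom(M_i,z^nM_j),
\]
where the summands for $e$ are twisted by $\theta_e$. We have $\eu(U)=\Omega_\bk$. A nilpotent $\epsilon\in\fg$ makes each $M_i$ an $\cO_i$-module. The space \eqref{eq:fibre} is then a subspace $X_\epsilon\subseteq U$, cut out by linear equations which depend polynomially on $\epsilon$. The union of the $\{\epsilon\}\times X_\epsilon$ is a closed $\bH$-stable subvariety $X\subseteq\fg\times U$.

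Stratify $X$ by the Jordan type $\mu$ of $\epsilon$. The stratum $X^\mu$ is a vector bundle over a nilpotent orbit. The stabilizer in $\bH$ of a point of this orbit is connected. Its reductive quotient is the product of $\CC^\times\times\bF$ and the groups $\GL(m_{i,k})$, where the $m_{i,k}$ are the multiplicities of the parts of $\mu$. Hence $H^\bH_\bullet(X^\mu)=\Lambda^\mu_\res[X^\mu]$, which lies in even degrees. It follows that $f[X^\la]$ extends to a class $c$ on the closed set $\bigcup_{\mu\trianglelefteq\la}X^\mu$. Let $g\in R[x]^{\fS_\bk}$ be the pushforward of $c$ to $\fg\times U$, and put $F=g/\Omega_\bk$.

\emph{Step 2: wheel conditions and the symbol.} Given $A$ of size $\bk$, identify $M$ with $L^0/L^A$. This gives a nilpotent element $\epsilon_A$ and a homomorphism from $\bT$ to its stabilizer in $\bH$. Along this homomorphism, $g$ restricts to $g|_A$.

Let $K_A\subseteq\fg$ be spanned by the matrix units which send the last vector of a Jordan block of $\epsilon_A$ to a vector of the same block. Then $\eu(K_A)=\gamma_A$. The elements of $\epsilon_A+K_A$ are direct sums of companion matrices, so $\epsilon_A$ is the only nilpotent one. Thus $X$ meets the $\bT$-stable affine space $(\epsilon_A+K_A)\times U$ in the linear subspace $\{\epsilon_A\}\times X_{\epsilon_A}$. The class $g$ comes from cohomology with supports in $X$, so its restriction comes from cohomology with supports in this subspace. By the Thom isomorphism, $g|_A$ is divisible by the normal Euler class $\gamma_A\cdot\Omega_\bk|_A/\xi_A$. This says that $F\in\cS$.

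If $\mu\not\trianglelefteq\la$, then $(\epsilon_\mu,0)$ lies outside the support of $c$, so $g|_\mu=0$. Near $(\epsilon_\la,0)$ the support is the smooth variety $X^\la$. The normal space to the orbit of $\epsilon_\la$ in $\fg$ is $\bigoplus_i\Ext^1_{\cO_i}(M_i,M_i)$. Its Euler class is $\nu_\la$, as one sees from the resolution $L^\la\to L^0$. The self-intersection formula gives
\[
g|_\la=f\,\nu_\la\cdot\Omega_\bk|_\la/\xi_\la .
\]
This proves (a).

\emph{Step 3: pullback to $Y$.} Let $W\subseteq\fg\times\bigoplus_i\Hom(V_i,M_i)$ be the open set on which the image of each $V_i$ generates $M_i$ under $\epsilon$. Here $\epsilon$ need not be nilpotent. The group $\prod\GL(M_i)$ acts freely on $W$. The quotient is a product of Quot schemes of $\mathbb A^1$, and its nilpotent locus is the component of $\Gr^+$ of codimension $\bk$. By \eqref{eq:fibre}, $Y_\bk$ is the closed subvariety
\[
(W\times_\fg X)\big/\textstyle\prod\GL(M_i)\ \subseteq\ Z:=(W\times U)\big/\prod\GL(M_i).
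\]
The projection $W\times U\to\fg\times U$ is smooth, so $c$ pulls back to a class $c_\bv\in\cA(\bv)_\bk$. By base change, the pushforward of $c_\bv$ to $Z$ restricts to $g|_A$ at the fixed point $L^A$. The variety $Z$ is smooth. Its tangent space at $L^A$ is $\bigoplus_i\Hom_{\cO_i}(L_i^A,M_i)\oplus U$, with Euler class $\gamma_A\delta_A\cdot\Omega_\bk|_A$. By localization,
\[
c_\bv=\sum_A\frac{F|_A}{\gamma_A\delta_A}[L^A].
\]
Comparing \eqref{eq:gklo} with \eqref{eq:fft2}, we find that $c_\bv=\Phi_\bv(F)$.
\end{proof}

\begin{Corollary}\label{cor:gr}
The symbol identifies $\cS^{\le\la}/\cS^{<\la}$ with $\Lambda^\la_\res$. The algebra $\cS$ is free over $R$, and $\Phi_\bv(\cS)\subseteq\cA(\bv)$.
\end{Corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:upper} and Theorem \ref{thm:lift}. The filtration of $\cS_\bk$ is finite, and it starts from zero because $F|_{(1^\bk)}=F(w)$. So $\cS_\bk$ is free over $R$, and it is spanned by the elements of Theorem \ref{thm:lift}.
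\end{proof}

\section{Quantized limit zastava}\label{sec:limit}

\subsection{The extended shuffle algebra}\label{ssec:ext}
Let $\Lambda=R[Q_i^{(n)}:i\in I,\ n\ge1]$, with $Q_i^{(n)}$ in bidegree $(0,n)$, and put $Q_i(t)=1+\sum_nQ_i^{(n)}t^{-n}$. As in \cite[\S5.8]{MW}, let $\extS=\Lambda\otimes_R\cS$ be the smash product defined by
\[
F*Q_i(t)=Q_i(t)*\Big(F\prod_{a}\frac{t-x_{i,a}-d_i\hbar}{t-x_{i,a}}\Big).
\]
At $A$, the last product specializes to $\prod_r(t-w_{i,r}-d_iA_{i,r}\hbar)/(t-w_{i,r})$. So $\Phi_\bv$ extends to a homomorphism on $\extS$ by $Q_i(t)\mapsto\prod_r(1-w_{i,r}/t)$. Its image lies in $\cA(\bv)$, which is a $\Lambda(\bv)$-module.

Filter $\extS$ by the subspaces $\Lambda\otimes\cS^{\le\la}$. The symbols now take values in $\Lambda^\la=\Lambda\otimes_R\Lambda^\la_\res$. This is the polynomial ring over $\Lambda_\res^\la$ on the non-constant coefficients of the series
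\[
Q_i^\la(t)=Q_i(t)\prod_{r\le\ell(\la_i)}(1-w_{i,r}/t)^{-1}.
\]
On symbols, $\Phi_\bv$ induces the natural map $\Lambda^\la\to\Lambda^\la(\bv)$. For $\ell(\la)\le\bv$ it sends $Q_i^\la(t)$ to $\prod_{r>\ell(\la_i)}(1-w_{i,r}/t)$. So it is surjective, with kernel
\begin{equation}\label{eq:kernel}
K^\la=\big(\text{coefficients of $t^{-n}$ in $Q_i^\la(t)$, for $i\in I$ and $n>v_i-\ell(\la_i)$}\big).
\end{equation}
This formula also holds when $\ell(\la)\not\le\bv$, since it then gives the unit ideal.

\subsection{Closed embeddings and the limit}

\begin{Theorem}\label{thm:surjective}
The map $\Phi_\bv:\extS\to\cA(\bv)$ is surjective, and its kernel is homogeneous. If $\bv\ge\bv'$, then $\ker\Phi_\bv\subseteq\ker\Phi_{\bv'}$. In each bidegree, $\ker\Phi_\bv$ vanishes for large $\bv$.
\end{Theorem}

\begin{proof}
The map is surjective on symbols, hence surjective. Write an element of degree $\bk$ as $\sum_bg_b\otimes F_b$. By \eqref{eq:fft}, it lies in $\ker\Phi_\bv$ if and only if
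\[
\sum_b\Phi_\bv(g_b)\,F_b|_A=0
\]
for all $A$ of size $\bk$ on the particles of $\bv$. These conditions are homogeneous. Suppose that $A$ is supported on the particles of $\bv'$. Then $F_b|_A$ does not involve the remaining variables $w_p$, and setting them to zero gives the condition for $\bv'$. For the last claim, there are finitely many $\la$ of size $\bk$, and the degrees of the generators in \eqref{eq:kernel} tend to infinity with $\bv$.
\end{proof}

Thus $\cA(\bv)$ is a graded ring, and there are unique graded surjections $\Phi_{\bv,\bv'}$ with $\Phi_{\bv,\bv'}\Phi_\bv=\Phi_{\bv'}$. On symbols they set the extra variables $w_p$ to zero. An FMO is determined by its symbol, so for an ordinary quiver these are the maps of \cite[\S2.6]{MW}. Put
\[
\cA^+(\bv)=\Phi_\bv(\cS),\qquad \cA=\varprojlim\cA(\bv),\qquad \cA^+=\varprojlim\cA^+(\bv),
\]
with limits taken in each bidegree. Theorem \ref{thm:surjective} gives $\extS\cong\cA$ and $\cS\cong\cA^+$, which proves Theorem \ref{thm:C}. From now on we identify these algebras.

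\subsection{Generators and defining ideals}
Given $\la$, write $\la=\mu+\kappa$ with $\mu_p=\min(\la_p,D/d_p)$. Both $\mu$ and $\kappa$ are multipartitions, $\mu$ has width at most $D$, and $\ell(\mu)=\ell(\la)$.

\begin{Lemma}\label{lem:cut}
We have $a_{\mu,\kappa}=1$, and $\Lambda^\la_\res$ is generated by its subrings $\Lambda^\mu_\res$ and $\Lambda^\kappa_\res$.
\end{Lemma}

\begin{proof}
Fix a link $\eta=(e,p,p')$, and consider the sequence $\Gamma_e,\Gamma_\eta(\mu),\Gamma_\eta(\la)$. If $d_i\la_p$ and $d_j\la_{p'}$ are both at most $D$, the last two terms agree. If both are at least $D$, the first two agree. If $d_i\la_p<D<d_j\la_{p'}$, the successive shifts are $D-d_i\la_p\in d_i\NN$ and $d_j\la_{p'}-D\in d_j\NN$, so the sequence decreases. In the remaining case it increases, for the same reason. Lemma \ref{lem:path} now gives $a_{\mu,\kappa}=1$.

Call a maximal set of particles with the same colour and the same nonzero part a \emph{block}. The ring $\Lambda^\la_\res$ is generated by the coefficients of the polynomials $\prod_p(t-w_p)$, one for each block of $\la$. Every block of $\la$ is a block of $\mu$ or of $\kappa$, except possibly the block of colour $i$ with part $D/d_i$. That one is a block of $\mu$ with the blocks of $\kappa$ of colour $i$ removed. Its polynomial is obtained from the others by division of monic polynomials.
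\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
It remains to prove (a)--(c). A nonzero symbol has nonzero image for large $\bv$, so \eqref{eq:symbolproduct} holds in $\cA$. For the above decomposition $\la=\mu+\kappa$, the substitution in \eqref{eq:symbolproduct} adds $D\hbar$ to all variables of $\Lambda^\kappa_\res$, and so preserves this ring. By Theorem \ref{thm:lift}(a), every element of $\Lambda^\mu$ is the symbol of a fundamental element. It can be taken in $\cS$ if the symbol lies in $\Lambda^\mu_\res$.

(a) By Lemma \ref{lem:cut} and induction on the width, every element of $\Lambda^\la_\res$ is the symbol of a sum of products of fundamental elements of $\cS$. So these elements generate $\cS$. The elements of $\Lambda$ are also fundamental. For ordinary quivers, this also shows that $\cA^+$ is the positive part defined in \cite{MW}.

(b) Let $K$ be the kernel. We first claim that, for $\mu$ of width at most $D$, each $f\in K^\mu$ is the symbol of a fundamental element of $K$. Choose a fundamental $a\in\cA^{\le\mu}$ with symbol $f$. If $\Phi_\bv(a)\neq0$, its leading index $\mu'$ is smaller than $\mu$ and has width at most $D$. Subtract a fundamental element of $\cA^{\le\mu'}$ to cancel this leading term, and repeat. The process terminates, which proves the claim.

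Now let $a\in K\cap\cA^{\le\la}$, so that $\sigma_\la(a)\in K^\la$. We have $Q_i^\la=Q_i^\mu$. Hence $K^\la=K^\mu\cdot\Lambda^\kappa_\res$, by \eqref{eq:kernel} and Lemma \ref{lem:cut}. So $a$ has the same symbol as a sum of products $a'F$, with $a'\in K$ fundamental and $F\in\cS^{\le\kappa}$. We conclude by induction on $\la$.

(c) Take $\bv=(1,\dots,1)$, so that $\cA(\bv)=\bigoplus_AR[w]\sr_A$. Let $C=(D/d_i)_i$, and suppose that $C=A+B$ with $A,B\neq0$. The numbers $d_iA_i$ are not all equal, since otherwise their common value would be a multiple of $D$ strictly between $0$ and $D$. As $Q$ is connected, some link has $\Gamma_\eta(A)\ne\Gamma_e=\Gamma_\eta(C)$. By Lemma \ref{lem:path}, $a_{A,B}$ lies in the ideal generated by $w$, $\hbar$ and the $\theta_e$. Hence $\sr_C$ is not in the subalgebra generated by the components of degrees other than $C$. That subalgebra contains all elements of width less than $D$.
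\end{proof}

\section{The monopole formula and PBW bases}\label{sec:pbw}

\subsection{The monopole formula}
The link $(e,p,p')$ contributes $h_e(\la_p,\la_{p'})$ factors to $\xi_\la$. Therefore $\deg\nu_\la-\deg\xi_\la=\chi(\la)$, and $\sigma_\la$ lowers degrees by $\chi(\la)$. The graded rank of $\Lambda^\la_\res$ over $R$ is $\prod_{i,k}(q)_{m_{i,k}}^{-1}$. Corollary \ref{cor:gr} gives the following.

\begin{Proposition}\label{prop:monopole}
The graded rank of $\cS$ over $R$ is \eqref{eq:hua}. The graded rank of $\cA$ is obtained from it by multiplying by $\prod_{n\ge1}(1-q^n)^{-|I|}$.
\end{Proposition}

\subsection{The classical limit and its coproduct}\label{ssec:coproduct}

\begin{Lemma}\label{lem:reduced}
Let $R\to\KK$ be a homomorphism to a field which sends $\hbar$ to zero. Then $\cS\otimes_R\KK$ is commutative and reduced.
\end{Lemma}

\begin{proof}
Specialization gives a homomorphism from $\cD(\bv)$ to the commutative domain $\KK(w)[\su]$. The images of $\tau_\la$ and $\sr_\la$ are nonzero, because each of their linear factors involves two distinct particles. Also $\Lambda^\la_\res\otimes_R\KK$ embeds in $\KK[w]$. By Corollary \ref{cor:gr} and comparison of leading terms, the map $\cS\otimes_R\KK\to\KK(w)[\su]$ is injective in all degrees $\bk\le\bv$. So $\cS\otimes_R\KK$ embeds in a product of commutative domains.
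\end{proof}

For $F\in\cS_\bk$, define
\[
\Delta(F)=\sum_{\bk'+\bk''=\bk}F(x',x''+t).
\]
Here $x'$ and $x''$ are sets of variables of sizes $\bk'$ and $\bk''$. We add $t$ to each variable of $x''$, and we expand in powers of $t^{-1}$.

\begin{Proposition}\label{prop:coproduct}
The map $\Delta$ takes values in $(\cS\otimes_R\cS)(\!(t^{-1})\!)$, and it is multiplicative modulo $\hbar$.
\end{Proposition}

\begin{proof}
First, $\cS\otimes_R\cS$ is the shuffle algebra of the disjoint union $Q\sqcup Q$. Indeed, it is contained in that algebra, and products of the elements of Theorem \ref{thm:lift} realize a spanning set of symbols.

We have $\Omega_\bk(x',x''+t)=\pm\Omega_{\bk'}(x')\Omega_{\bk''}(x'')\,m(t)$ with $m$ monic in $t$. So the coefficients of $F(x',x''+t)$ lie in the big shuffle algebra of $Q\sqcup Q$. Specialize $x'$ at $A'$ and $x''$ at $A''$. The result is $F|_{A'\sqcup A''}$, with the variables $w''$ replaced by $w''+t$. After this replacement, $\xi_{A'\sqcup A''}$ is $\pm\xi_{A'}\xi_{A''}$ times a monic polynomial in $t$. Also $\gamma_{A'\sqcup A''}=\gamma_{A'}\gamma_{A''}$. The wheel condition for $F$ therefore implies the wheel condition for each coefficient.

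For the second claim, $(F*G)(x',x''+t)$ is the sum over $x'=x'_1\sqcup x'_2$ and $x''=x''_1\sqcup x''_2$ of
\[
F(x'_1,x''_1+t)\,G(x'_2,x''_2+t)\,\zeta(x'_1,x'_2)\,\zeta(x''_1,x''_2)\cdot\zeta(x'_1,x''_2+t)\,\zeta(x''_1+t,x'_2).
\]
Without the last two factors, this is the product $\Delta(F)\Delta(G)$. Those two factors expand as $1+\hbar\sum_{n\ge1}g_nt^{-n}$, where each $g_n$ is a polynomial over $R$, symmetric in each of the four sets of variables. Since $\cS$ is stable under multiplication by symmetric polynomials, the extra terms lie in $\hbar(\cS\otimes_R\cS)(\!(t^{-1})\!)$.
\end{proof}

\subsection{The PBW theorem}
Put $P_\ZZ=\cS/(\hbar,\theta_e:e\in E)\cS$. The next argument is in the spirit of the Hopf--Borel theorem on connected graded Hopf algebras. Reducedness is what makes it work in positive characteristic.

\begin{Theorem}\label{thm:field}
Let $\KK$ be a prime field. Then $P=P_\ZZ\otimes\KK$ is a polynomial ring on homogeneous generators.
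\end{Theorem}

\begin{proof}
Let $P_+=\bigoplus_{\bk\ne0}P_\bk$. Choose homogeneous elements $g_b\in P_{\bk_b}$ which lift a basis of $P_+/P_+^2$. They generate $P$. Let $\pi_b:P\to\KK$ be the dual functionals, which vanish on $1$ and on $P_+^2$. Define
\[
\partial_b(F)=\text{the coefficient of $t^0$ in }(1\otimes\pi_b)\Delta(F).
\]
The component of $\Delta(F)$ with $\bk''=0$ is $F\otimes1$. Together with Proposition \ref{prop:coproduct}, this shows that $\partial_b$ is a derivation of $P$. It has $\ZZ^I$-degree $-\bk_b$. The component with $\bk'=0$ is $1\otimes F(x+t)$. This is a polynomial in $t$ with constant term $1\otimes F$, because $\Omega_\bk$ is translation invariant. Writing $\|\bk\|=\sum_ik_i$, we obtain
\begin{equation}\label{eq:triangular}
\partial_b(g_c)=\delta_{bc}\qquad\text{whenever }\|\bk_c\|\le\|\bk_b\|.
\end{equation}

Let $J$ be the kernel of the map $\KK[X_b]\to P$ given by $X_b\mapsto g_b$. Lift each $\partial_b$ to a derivation $\widetilde\partial_b$ of $\KK[X_b]$ of the same degree. These lifts preserve $J$ and satisfy \eqref{eq:triangular}. Suppose that $J\ne0$, and choose a nonzero $f\in J_\bk$ with $\|\bk\|$ minimal. Then $\bk\neq0$, and minimality gives $\widetilde\partial_bf=0$ for all $b$.

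If some $\partial f/\partial X_b$ is nonzero, choose such a $b$ with $\|\bk_b\|$ maximal. Then
\[
0=\widetilde\partial_bf=\sum_c\widetilde\partial_b(X_c)\frac{\partial f}{\partial X_c}=\frac{\partial f}{\partial X_b},
\]
a contradiction. So all partial derivatives of $f$ vanish. In characteristic zero this is impossible. In characteristic $\ell>0$ it gives $f=f_1^\ell$ for some polynomial $f_1$. Then $f_1\in J$ by Lemma \ref{lem:reduced}, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The graded rank is given by Proposition \ref{prop:monopole}. Let $N=(P_\ZZ)_+/(P_\ZZ)_+^2$. Each $N_{\bk,n}$ is a finitely generated abelian group. For every prime field $\KK$, the polynomial ring $P_\ZZ\otimes\KK$ has Hilbert series \eqref{eq:hua}, and its space of indecomposables is $N\otimes\KK$. Hence $\dim N_{\bk,n}\otimes\KK=b_{\bk,n}$ for all $\KK$. So $N_{\bk,n}$ is free of rank $b_{\bk,n}$.

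Lift a homogeneous basis of $N$ to homogeneous elements of $\cS$. Their monomials span $P_\ZZ$, and they are linearly independent by Theorem \ref{thm:field} for $\KK=\QQ$. Each $\cS_\bk$ is a free graded $R$-module with degrees bounded below. By the graded Nakayama lemma, the ordered monomials form an $R$-basis of $\cS$.

Lemma \ref{lem:reduced} for $\KK=\QQ(\theta_e:e\in E)$ shows that $\cS/\hbar\cS$ is commutative. It is therefore a polynomial ring over $\ZZ[\theta_e:e\in E]$. Modulo $\hbar$, the smash product $\Lambda\otimes_R\cS$ is the ordinary tensor product, so the same holds for $\cA/\hbar\cA$.
\end{proof}

\begin{Remark}
For the Jordan quiver, $\cA(v)/(\hbar,\theta)$ is the ring $\ZZ[w_1,\dots,w_v,\su_1,\dots,\su_v]^{\fS_v}$. In this case the theorem recovers a known fact: the multisymmetric functions in two infinite families of variables form a polynomial ring over $\ZZ$, see \cite{Va}.
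\end{Remark}

\section{Spherical generation}\label{sec:spherical}

\begin{Definition}\label{def:walks}
Consider nonempty closed walks in the underlying graph of $Q$, with labelled steps. A forward step along $e$ has a label $n\in\Gamma_e$ and weight $\theta_e+n\hbar$. A backward step along $e$ has a label $n\in d_e\ZZ\setminus\Gamma_e$ and weight $-(\theta_e+n\hbar)$. Let $\Sigma\subseteq R$ be the multiplicative set generated by the total weights of these walks.
\end{Definition}

Suppose that every $\Gamma_e$ is a half-line. If the $\theta_e$ cancel in the weight of a walk, then the forward and backward steps along each edge can be paired. Each pair contributes a positive multiple of $\hbar$. So $0\notin\Sigma$ in this case.

\subsection{Spherical generation for $\cA(\bv)$}

\begin{Theorem}\label{thm:sphv}
If $0\notin\Sigma$, then $\cA(\bv)[\Sigma^{-1}]$ is spherically generated.
\end{Theorem}

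Let $\cB\subseteq\cA(\bv)$ be the subalgebra generated in degrees $0$ and $\alpha_i$. Put $\widetilde\cB=\tL(\bv)\cB$ and $\widetilde\cA=\tL(\bv)\cA(\bv)$. By the Leray--Hirsch theorem,
\[
\widetilde\cA\cong\tL(\bv)\otimes_{\Lambda(\bv)}\cA(\bv)\cong H^\bT_\bullet(Y).
\]
We will compare $\widetilde\cB$ and $\widetilde\cA$ by computing determinants. Fix a total order $\prec$ on all the particles. Let $N(p)$ be the set of $s\sim p$ with $s\preceq p$, and put
\[
G_p=\sum_{s\in N(p)}\frac{1}{\prod_{s'\in N(p)\setminus s}(w_s-w_{s'})}\,\sr_{\eps_s},\qquad
\rho_A=\prod_p\ \prod_{s\in N(p)\setminus p}\ \prod_{0\le n<A_p}\big(w_p-w_s+(n-A_s)d_p\hbar\big).
\]
Let $\Pi_A=\prod_pG_p^{A_p}$, and define $a_A\in\tL(\bv)$ by $\prod_p\sr_{\eps_p}^{A_p}=a_A\sr_A$. Both products are taken in increasing order from left to right.

\begin{Lemma}\label{lem:det}
The elements $\Pi_A$ lie in $\widetilde\cB$. The matrix which expresses the $\Pi_A$ with $|A|=\bk$ in a basis of the free $\tL(\bv)$-module $\widetilde\cA_\bk$ is square, with determinant $\pm\prod_{|A|=\bk}a_A$.
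\end{Lemma}

\begin{proof}
The element $\sr_{\eps_p}$ is the class of the fibre of $Y$ over $L^{\eps_p}$. So it lies in $\tL(\bv)\cA(\bv)_{\alpha_i}$, where $i$ is the colour of $p$. Since it normalizes $\tL(\bv)$, we get $\sr_{\eps_p}\widetilde\cB\subseteq\widetilde\cB$. The elements of $\cB$ are $\fS_\bv$-invariant, so $\widetilde\cB$ is also stable under the divided differences $b\mapsto(w_s-w_{s'})^{-1}(b-(s\,s')b)$.

Write $N(p)=\{s_1,\dots,s_m\}$, and let $b\in\widetilde\cB$ be invariant under the permutations of $N(p)$. Applying the divided differences for $(s_1,s_2),\dots,(s_{m-1},s_m)$ in turn to $\sr_{\eps_{s_1}}b$ gives $G_pb$. So $G_pb\in\widetilde\cB$. Every $G_{p'}$ with $p'\succeq p$ is invariant under the permutations of $N(p)$. Multiplying in the factors of $\Pi_A$ from right to left, we obtain $\Pi_A\in\widetilde\cB$.

Expand $\Pi_A$ in the elements $\sr_B$. Choosing $s=p$ in every factor $G_p$ gives the term $a_A\rho_A^{-1}\sr_A$. Any other choice gives an index $B$ obtained from $A$ by moving units to earlier particles. So the expansion is triangular, with determinant $\prod_Aa_A\rho_A^{-1}$.

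It remains to show that a basis of $\widetilde\cA_\bk$ has determinant $\pm\prod_A\rho_A^{-1}$ relative to the $\sr_A$. Pave the component of $\Gr^+$ of codimension $\bk$ by Iwahori orbits. Over the orbit through $L^A$, the space $Y$ is a vector bundle with Euler class $\xi_A$. The closures of these bundles give a basis of $\widetilde\cA_\bk$. By \eqref{eq:gklo}, its matrix is triangular, and the diagonal entries are the inverse tangent Euler classes of the orbits. So the determinant equals that of a basis of the $\bT$-equivariant homology of this component of $\Gr^+$, relative to the classes $[L^A]$.

Up to sign, the latter can be computed from any $\bT$-stable affine paving. We use Hermite normal forms. The cell of $L^A$ consists of the lattices with generators
\[
z^{d_sA_s}\mathbf e_s+\sum_{p\sim s,\ p\succ s}\ \sum_{0\le n<A_p}c_{p,s,n}\,z^{nd_p}\mathbf e_p,\qquad c_{p,s,n}\in\CC,
\]
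where $(\mathbf e_p)$ is the standard basis. Its tangent Euler class is $\rho_A$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphv}]
The ring $\tL(\bv)$ is faithfully flat over $\Lambda(\bv)$. So it suffices to show that $\widetilde\cB$ and $\widetilde\cA$ agree at each prime $\fp\subset\tL(\bv)$ disjoint from $\Sigma$. By Lemma \ref{lem:det}, it is enough to choose $\prec$ so that no $a_A$ lies in $\fp$.

For each link $\eta=(e,p,p')$ with $p\ne p'$ and each $n$ with $\omega_{\eta,n}\in\fp$, draw an arrow $p\to p'$ if $n\in\Gamma_e$, and an arrow $p'\to p$ otherwise. Each arrow gives a labelled step as in Definition \ref{def:walks}. Modulo $\fp$, its weight is the variable $w$ at its source minus the variable at its target. An oriented cycle would therefore give an element of $\Sigma\cap\fp$. So there is no oriented cycle, and we can choose $\prec$ so that every arrow is increasing.

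Now apply Lemma \ref{lem:path} to $\prod_p\sr_{\eps_p}^{A_p}$. Links with $p=p'$ contribute nothing. For any other link, a step $\eps_p$ enlarges $\Gamma_\eta$ and a step $\eps_{p'}$ shrinks it. Let $\omega_{\eta,n}\in\fp$. If $n\in\Gamma_e$, all the enlarging steps come first. If $n\notin\Gamma_e$, all the shrinking steps come first. In both cases the membership of $n$ changes at most once. Hence $a_A\notin\fp$.
\end{proof}

\subsection{Passing to the limit}

\begin{Corollary}\label{cor:sph}
If $0\notin\Sigma$, then $\cS[\Sigma^{-1}]$ is spherically generated.
\end{Corollary}

\begin{proof}
Let $\cS^\circ$ be the $R$-subalgebra generated by the $\cS_{\alpha_i}$. Each $\cS^\circ_\bk$ is stable under multiplication by $g\in R[x]^{\fS_\bk}$: move $g$ inside the shuffle product and expand it in monomials. So $\Lambda\otimes\cS^\circ$ is a subalgebra of $\extS$, and its image in $\cA(\bv)$ is $\cB$.

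Let $F\in\cS_\bk$. By Theorem \ref{thm:sphv} with $\bv=\bk$, we have $y\,\Phi_\bk(F)=\sum_bg_b\Phi_\bk(F_b)$ for some $y\in\Sigma$, $g_b\in\Lambda(\bk)$ and $F_b\in\cS_\bk^\circ$. Comparing coefficients of $\su^{(1^\bk)}$ gives $yF=\sum_bg_b(x)F_b$, which lies in $\cS^\circ$.
\end{proof}

\subsection{Failure of spherical generation}

\begin{Lemma}\label{lem:corners}
Let $e:i\to j$, and suppose that $\Gamma_e$ is not a half-line. For each of $\delta=d_e$ and $\delta=-d_e$, there exists $n\in\Gamma_e^-$ with $n-\delta\in\Gamma_e^+$.
\end{Lemma}

\begin{proof}
Write $\Gamma=\Gamma_e$. Since $\Gamma$ is bounded below and is not a half-line, neither of $\Gamma$ and $\Gamma+\delta$ contains the other. The set $N=(\Gamma+\delta)\setminus\Gamma$ is thus finite and nonempty. We claim that some $n\in N$ has $n+d_i\notin N$ and $n-d_j\notin N$.

Otherwise $N$ contains a cycle with steps $+d_i$ and $-d_j$. The number of steps $-d_j$ is a positive multiple of $d_i/d_e$, so the cycle meets every class of $d_e\ZZ$ modulo $d_i$. Take $n'\in\Gamma\setminus(\Gamma+\delta)$, and take $n\in N$ congruent to $n'$ modulo $d_i$. If $n'\ge n$ then $n'\in\Gamma+\delta$, and if $n'\le n$ then $n\in\Gamma$. Both are contradictions, and the claim follows.

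For $n$ as in the claim, $n+d_i$ lies in $\Gamma+\delta$ and hence in $\Gamma$. Likewise $n-d_j$ lies outside $\Gamma$ and hence outside $\Gamma+\delta$. So $n\in\Gamma_e^-$ and $n-\delta\in\Gamma_e^+$.
\end{proof}

\begin{Proposition}\label{prop:fail}
Let $e:i\to j$, and suppose that $\Gamma_e$ is not a half-line. Then $\cA(\bv)\otimes_R\Frac R$ is not spherically generated for $\bv=2\alpha_i+2\alpha_j$.
\end{Proposition}

\begin{proof}
The hypothesis implies $d_e<d_i$, and in particular $i\ne j$. By Lemma \ref{lem:corners}, there are $m_1,m_2\in\Gamma_e^-$ and $n_1,n_2\in\Gamma_e^+$ with $m_1-n_1=n_2-m_2=d_e$. Define an $R$-algebra map $\phi:\tL(\bv)\to\Frac R$ by
\[
w_{i,1}\mapsto\theta_e+m_1\hbar,\qquad w_{i,2}\mapsto\theta_e+n_1\hbar,\qquad
w_{j,1}\mapsto0,\qquad w_{j,2}\mapsto(n_1-m_2)\hbar .
\]
The number $m_1-n_1=d_e$ is not divisible by $d_i$. The number $m_2-n_1=n_2-m_1$ is not divisible by $d_j$. Indeed, if it lay in $d_j\NN$ we would have $m_2\in\Gamma_e$, and if it lay in $-d_j\NN$ we would have $m_1\in\Gamma_e$. Hence $\phi$ extends to $\tL(\bv)_\loc$.

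Let $\eta_{rs}$ be the link $(e,(i,r),(j,s))$. Then $\phi$ kills
\[
\omega_{\eta_{11},m_1},\qquad\omega_{\eta_{22},m_2},\qquad\omega_{\eta_{21},n_1},\qquad\omega_{\eta_{12},n_2}.
\]
Put $C=(D/d_p)_p$, so that $\Gamma_\eta(C)=\Gamma_\eta(0)$ for every link. By Lemma \ref{lem:path}, these four forms divide $a_{\eps_p,C-\eps_p}$ for $p=(i,1),(i,2),(j,1),(j,2)$ respectively.

Recall that $\cA(\bv)=\Phi_\bv(\extS)\subseteq\cD(\bv)$. Let $\psi:\cA(\bv)\to\Frac R$ be the $R$-linear map which applies $\phi$ to the coefficient of $\sr_C$. For $a$ of degree $\alpha_i$ or $\alpha_j$ and any $b$, the coefficient of $\sr_C$ in $ab$ lies in the ideal of $\tL(\bv)_\loc$ generated by the $a_{\eps_p,C-\eps_p}$. So $\psi$ vanishes on $\cB$. On the other hand, $L^C$ is fixed by $\bG_\cO$. The class $\sr_C$ of the fibre over it therefore lies in $\cA(\bv)$, and $\psi(\sr_C)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
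Condition (i) gives $0\notin\Sigma$, so it implies (ii) by Corollary \ref{cor:sph}. Condition (ii) implies (iii) because $\cA(\bv)=\Lambda(\bv)\cA^+(\bv)$. Condition (iii) implies (i) by Proposition \ref{prop:fail}. The last assertion follows from Theorem \ref{thm:sphv} and Corollary \ref{cor:sph}.
\end{proof}

\begin{thebibliography}{FHHSY}

\bibitem[BFN1]{BFN1} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN2]{BFN2} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[BT]{BT} T.~M.~Botta and S.~Tamagni, \emph{Quasimap critical cohomology, Coulomb branches, and quantum groups}, arXiv:2608.29400.

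\bibitem[DM]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020), 777--871.

\bibitem[DoM]{DoM} V.~Dotsenko and S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem[FHHSY]{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009), 095215.

\bibitem[FT]{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. \textbf{5} (2019), 197--283.

\bibitem[FrT]{FrT} R.~Frassek and A.~Tsymbaliuk, \emph{Rational Lax matrices from antidominantly shifted extended Yangians: BCD types}, Comm. Math. Phys. \textbf{392} (2022), 545--619.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017), 61--158.

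\bibitem[Hua]{Hua} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000), 1011--1033.

\bibitem[JKL]{JKL} S.~Jindal, S.~Kaubrys and A.~Latyntsev, \emph{Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts}, arXiv:2603.21707.

\bibitem[JN1]{JN1} S.~Jindal and A.~Negu\c t, \emph{$K$-theoretic Hall algebras and Coulomb branches}, arXiv:2605.19487.

\bibitem[JN2]{JN2} S.~Jindal and A.~Negu\c t, \emph{The loop-nilpotent cohomological Hall algebra}, arXiv:2607.23544.

\bibitem[MW]{MW} D.~Muthiah and A.~Weekes, \emph{Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras}, arXiv:2607.24711.

\bibitem[NW]{NW} H.~Nakajima and A.~Weekes, \emph{Coulomb branches of quiver gauge theories with symmetrizers}, J. Eur. Math. Soc. \textbf{25} (2023), 203--230.

\bibitem[Va]{Va} F.~Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst. Fourier \textbf{55} (2005), 717--731.

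\bibitem[We]{We} A.~Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\end{thebibliography}

\end{document}
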